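\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\hD}{\widehat D}
\newcommand{\hr}{\hat\rho}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{assump}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\title{Optimal variance localization in stochastic smooth convex optimization, with and without a growth condition on the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize a smooth convex expectation plus a convex regularizer with an oracle of unbounded variance. For multiplicative noise, Jofr\'e and Thompson obtained $\mathcal O(\epsilon^{-1/2})$ iterations and $\mathcal O(\epsilon^{-2}\ln^2(1/\epsilon))$ oracle calls. We give an online method that needs $\mathcal O(\epsilon^{-1/2})$ iterations and $\mathcal O(\epsilon^{-2})$ oracle calls without knowing the smoothness constant, the distance to a solution or any variance. Its error bound is explicit. When the smoothness constant is known, as in their work, we show that every term of the bound is necessary up to an absolute constant, including an iterated logarithm caused by the unknown growth rate of the noise. With tuned batch sizes the method is minimax optimal in all parameters. The same orders hold in expectation when the variance grows polynomially, and in probability when it is only locally bounded. In expectation, some growth condition is necessary. Restarts give the optimal complexity for strongly convex problems.
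\end{abstract}

\section{Introduction}

We consider the stochastic composite problem
\begin{equation}\label{problem}
g^*:=\min_{x\in X}\{g(x):=f(x)+\varphi(x)\},\qquad f(x):=\E F(x,\xi),
\end{equation}
in the setting of Jofr\'e and Thompson \cite{JT}. The set $X\subset\re^d$ is closed and convex, and $\varphi:X\to\re$ is a known lower semicontinuous convex function. The gradient $\nabla f$ is $L$-Lipschitz on $X$ in the Euclidean norm. We fix a starting point $x^0\in X$ and a solution $x^*$, which we assume to exist.

An \emph{oracle call} at $x\in X$ returns $\nabla F(x,\xi)$ for a new sample $\xi$. An \emph{iteration} averages a mini-batch of calls at one point and solves at most two subproblems of proximal type. The iteration and oracle complexities count the iterations and calls needed for an expected optimality gap of at most $\epsilon$. The following standing hypothesis of \cite{JT} is in force throughout.

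\begin{assump}[Sampling]\label{A1}
The samples are i.i.d. For almost every $\xi$ the function $F(\cdot,\xi)$ is convex and differentiable, and $\E\nabla F(x,\xi)=\nabla f(x)$ for all $x\in X$.
\end{assump}

\subsection{Oracle assumptions}

Let $B_\rho:=\{x\in X:\|x-x^0\|\le\rho\}$ and define
\[
\sigma(x):=\big(\E\|\nabla F(x,\xi)-\nabla f(x)\|^2\big)^{1/2},\qquad \sigma_*:=\sigma(x^*),\qquad S(\rho):=\sup_{x\in B_\rho}\sigma(x).
\]
The classical theory requires $S$ to be bounded, which fails already for unconstrained least squares. The replacement used in \cite{JT} is the following.

\begin{assump}[Multiplicative noise]\label{A2}
$\sigma_*<\infty$, and $\sigma(x)\le\sigma_*+\sigma_L\|x-x^*\|$ for all $x\in X$.
\end{assump}

In \cite{JT} the inequality is imposed with an arbitrary point in place of $x^*$. Our lower bounds for multiplicative noise hold under that stronger form. Assumption \ref{A2} says that $S$ grows at most linearly, and is also called the Blum--Gladyshev condition \cite{AMW}. We shall also treat polynomial growth of $S$, and the case where $S$ is merely finite.

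\subsection{Related work and contributions}

Theorem 1 of \cite{JT} concerns a version of FISTA that knows $L$ and uses batches of order $N_0t^3(\ln t)^{1+2b}$, with $b>0$. Its expected gap is $\mathcal O(t^{-2})$. The constant depends on the state of the method at an iteration $t_0$ that is exponential in a power of $\sigma_L^2/(L^2N_0)$. The authors observe that the logarithm can be dropped if the horizon is known. The substantial question is therefore (\textsf Q): \emph{what is the best possible constant in this theorem, what must the method know, and is a growth condition on the noise needed at all?} Our answer rests on one fact.

\begin{quote}
\emph{One can select a ball that contains a nearly optimal point, and whose radius is controlled by the distance to $x^*$ and by the variance at the single point $x^*$. The selection requires no knowledge of the problem and no assumption on the variance far from $x^0$.}
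\end{quote}

The consequences are as follows.

(i) \textsf{Smooth convex problems.} Our method has free parameters $\lambda,N_0,r>0$ and uses batches of size at most $\lceil N_0t^3\rceil$. Let $R\ge\max\{r,\|x^0-x^*\|\}$ and
\begin{equation}\label{theta}
\theta:=\frac{L+\sigma_L/\sqrt{N_0}}{\lambda},\qquad \Lambda:=\log_2\log_2(5+3\theta).
\end{equation}
Under Assumption \ref{A2}, its output $\hat x^t$ satisfies, for all $t\ge C\Lambda$,
\begin{equation}\label{main}
\E g(\hat x^t)-g^*\le\frac{C}{t^2}\left[\Big(\lambda+\Lambda^2L+\sqrt\Lambda\,\frac{\sigma_L}{\sqrt{N_0}}\Big)R^2+(1+\theta)\frac{\sigma_*^2}{\lambda N_0}\right],
\end{equation}
with $C$ absolute. The floor $r$ can be taken arbitrarily small at no cost. If $\lambda\ge L$, the term $\Lambda^2L$ can be deleted. The rate $t^{-2}$ persists in expectation for polynomially growing $S$, and in probability for every finite $S$ (Theorem \ref{T1}).

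(ii) \textsf{Smooth strongly convex problems.} With modulus $c$ and $\kappa:=L/c$, restarts reduce the iteration complexity $\mathcal O(\kappa\ln(1/\epsilon))$ of \cite{JT} to $\mathcal O(\sqrt\kappa\ln(1/\epsilon))$. When tuned, they have optimal oracle complexity in all parameters (Theorem \ref{T2}).

(iii) \textsf{Lower bounds.} For $\lambda=L$, no term of \eqref{main} can be improved, and the factor $\sqrt\Lambda$ is necessary. Without a growth condition, the rate cannot hold in expectation (Theorem \ref{T3} and Remark \ref{sharp}). We do not claim that the factor $\Lambda^2$, which matters only when $\lambda<L$, is optimal.

We now compare with later work. Under the Blum--Gladyshev condition, Neu and Okolo \cite{NO} and Alacaoglu, Malitsky and Wright \cite{AMW} obtain $\mathcal O(\epsilon^{-2})$ calls by anchoring the iterates, online in the second case. Fazla et al.\ \cite{FKUH} obtain this order with dynamic batches. These methods are not accelerated, and they use the growth constant. Ilandarideva et al.\ \cite{IJLL} attain both optimal complexities, with known parameters, when the variance is bounded by an affine function of the optimality gap. For unconstrained problems that condition is strictly stronger than Assumption \ref{A2}. Accelerated variable sample-size schemes are also studied in \cite{JSBG}.

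Ji and Lan \cite{JL} reach the orders $\epsilon^{-1/2}$ and $\epsilon^{-2}$ online without knowing $L$. They use function values, a deterministic bound on a sample smoothness parameter, and batch sizes computed from known or estimated local variances. Their oracle complexity contains the variances along the random trajectory. The parameter-free method of Kreisler et al.\ \cite{KIHC} depends only on the noise near a solution, but requires light tails and loses logarithmic factors. Expanding truncations \cite{Chen} give asymptotic results without growth conditions. We know of no earlier bound with the dependence on unknown noise shown in \eqref{main}.

Several of our tools are borrowed. Algorithm \ref{ball} is UniXGrad \cite{KLBC} with different weights. Its function $H$ is an accuracy certificate in the sense of \cite{NOR}, and related quantities estimate the distance to a solution in \cite{DM}. Asi and Duchi \cite{AD} used convexity of the samples to stabilize proximal point methods in terms of $\sigma_*$ alone. Estimating a radius and then optimizing on a ball is the strategy of \cite{LKBCH} for Lipschitz losses, and a search over scales appears in \cite{CH22}. Our search combines unbounded search \cite{BY} with weighted-median bisection \cite{BZ}. Lower bounds based on binary search and on rare samples appear in \cite{FSS,CH24}. In particular, \cite{CH24} contains a $\sqrt{\ln\ln}$ lower bound for an unknown distance in Lipschitz problems.

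Section \ref{prelim} fixes notation. Sections \ref{convex} and \ref{strong} treat convex and strongly convex problems, and Section \ref{lower} contains the lower bounds. Two elementary lemmas are proved in the Appendix.

\section{Preliminaries and notation}\label{prelim}

Fix an integer $q\ge2$. For multiplicative noise, $q=2$ suffices. The letter $C$ denotes constants that depend only on $q$ and may change from line to line. We write $|Z|_q:=(\E|Z|^q)^{1/q}$ and $a_+:=\max\{a,0\}$. Throughout, $R$ is any number with $R\ge\max\{r,\|x^0-x^*\|\}$. Ties in minimization problems are broken measurably.

We use the standard three-point inequality. If $p$ is convex on a convex set $B$, $\beta\ge0$, and $z$ minimizes $p+\frac\beta2\|\cdot-y\|^2$ over $B$, then
\begin{equation}\label{three}
p(z)-p(x)\le\tfrac\beta2\big(\|x-y\|^2-\|x-z\|^2-\|z-y\|^2\big)\qquad(x\in B).
\end{equation}

Let $V(\rho):=\min_{B_\rho}g$. Let $x_\rho$ be a minimizer, with $x_\rho:=x^*$ for $\rho\ge R$. Thus $x_\rho\in B_R$ for every $\rho$. The function $V$ is convex and nonincreasing. For $\rho>0$ we call $D(\rho):=-V'_+(\rho)$ its \emph{slope}, where $V'_+$ is the right derivative.

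\begin{lemma}\label{slope}
The slope $D$ is nonnegative and nonincreasing, and it vanishes on $[R,\infty)$. For $\rho,\rho'>0$:
\begin{enumerate}
\item[(a)] $V(\rho/2)-V(\rho)\ge\rho D(\rho)/2$;
\item[(b)] $V(\rho)-V(\rho')\le\min\{\rho',R\}\,D(\rho)$;
\item[(c)] $\langle\nabla f(x_\rho),x_\rho-z\rangle+\varphi(x_\rho)-\varphi(z)\le\rho D(\rho)$ for all $z\in B_{2\rho}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{median}
The median $Z$ of $2q+1$ i.i.d.\ nonnegative random variables $Z_i$ satisfies $|Z|_q\le8\,\E Z_1$.
\end{lemma}

\section{Smooth convex optimization with unbounded variance}\label{convex}

The method runs in stages. Within a stage, every \emph{batch gradient} is the average of $N$ new oracle calls. The basic routine minimizes $g$ on a ball.

\begin{algo}[$\textsf{Ball}(\rho,\tau)$]\label{ball}
Let $a_t:=t^2$, $A_t:=\sum_{i\le t}a_i$, $z_0:=w_0:=x^0$ and $\beta_1:=0$. For $t=1,\dots,\tau$ compute
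\begin{align*}
y_t&:=(A_{t-1}z_{t-1}+a_tw_{t-1})/A_t,\qquad G_t':=\text{a batch gradient at }y_t,\\
v_t&\in\argmin_{x\in B_\rho}\big\{a_t\langle G_t',x\rangle+a_t\varphi(x)+\tfrac{\beta_t}2\|x-w_{t-1}\|^2\big\},\\
z_t&:=(A_{t-1}z_{t-1}+a_tv_t)/A_t,\qquad G_t:=\text{a batch gradient at }z_t,\\
w_t&\in\argmin_{x\in B_\rho}\big\{a_t\langle G_t,x\rangle+a_t\varphi(x)+\tfrac{\beta_t}2\|x-w_{t-1}\|^2\big\},\\
\beta_{t+1}&:=\big(\beta_t^2+a_t^2\|G_t-G_t'\|^2/(2\rho)^2\big)^{1/2}.
\end{align*}
Return $z_\tau$ and the convex function $H:=H_\tau$, where
\[
H_t(x):=\frac1{A_t}\sum_{i\le t}a_i\big[\langle G_i,x-z_i\rangle+\varphi(x)-\varphi(z_i)\big].
\]
\end{algo}

The \emph{slope estimate} $\hD(\rho,\tau)$ is the median of
\[
\frac4\rho\Big(\min_{B_{\rho/4}}H\Big)_+
\]
over $2q+1$ independent runs of $\textsf{Ball}(\rho/2,\tau)$. Each evaluation of $\hD$ uses new samples. The \emph{test} $(\rho,\tau)$ is \emph{flat} if $\hD(\rho,\tau)\le\lambda\rho/\tau^2$, and \emph{steep} otherwise.

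\begin{algo}[One stage]\label{stage}
The inputs are $x^0$, $\lambda$, $r$, the batch size $N$, and a power of two $T$.
\begin{enumerate}
\item \emph{Start.} For each of $2q+1$ batch gradients $G$ at $x^0$, let $x^+$ minimize $\langle G,x\rangle+\varphi(x)+\frac\lambda2\|x-x^0\|^2$ over $X$. Let $u_1$ be the median of the numbers $\max\{r,2\|x^+-x^0\|\}$.
\item \emph{Expand.} For $\tau=2,4,\dots,T$ set
\[
u_\tau:=\min_{\rho\in\{u_{\tau/2},\,4u_{\tau/2}\}}\max\{\rho,\ \tau^2\hD(\rho,\tau)/\lambda\}.
\]
Put $u:=u_T$.
\item \emph{Scan.} For $k=1,2,4,\dots,T$ perform the test $(\rho_k,T/k)$, where $\rho_k:=u\,2^{-2^k}$. At the first steep test, go to Step 4 with that $k$. If all tests are flat, set $\hr:=\rho_T$ and go to Step 5.
\item \emph{Search.} The indices $1,\dots,2^k$ collect votes, and an index with $j$ votes has weight $2^{-j}$. Repeat the following $8k$ times. Choose $i$ such that the indices $\le i$ and the indices $\ge i$ each carry at least half of the total weight, and perform the test $(u2^{-i},T/k)$. If it is flat, give a flat vote to every index $\le i$. Otherwise give a steep vote to every index $\ge i$.

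At the end, let $\hat\imath$ be the largest index with at least $k$ flat votes, or $0$ if there is none. Set $\hr:=u2^{-\hat\imath}$.
\item \emph{Solve.} Return the point $\hat z$ produced by $\textsf{Ball}(\hr,T)$.
\end{enumerate}
\end{algo}

The lengths $\tau$ of the slope estimates in Steps 2, 3 and 4 add up to at most $4T$, $2T$ and $8T$. Hence a stage takes at most $KT$ iterations, where $K:=30(2q+1)$.

The \emph{online method} runs the stages $T=1,2,4,\dots$ from $x^0$ with $N:=\lceil N_0T^3\rceil$. It allots exactly $KT$ iterations to each stage, idling if necessary. Its output $\hat x^t$ after $t\ge K$ iterations is that of the last completed stage, for which $T\ge t/(4K)$. By then it has made at most $t+N_0t^4$ oracle calls.

\subsection{Error bounds on a ball}

\begin{proposition}\label{Pball}
If $S(\rho)<\infty$, there is a random variable $W\ge0$ with $\E W\le CS(\rho)/\sqrt{N\tau}$ such that the output of $\textsf{\emph{Ball}}(\rho,\tau)$ satisfies
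\[
\max\Big\{g(z_\tau)-V(\rho),\ -\min_{B_\rho}H\Big\}\le\frac{CL\rho^2}{\tau^2}+\rho W.
\]
\end{proposition}

\begin{proof}
Write $\Delta:=2\rho$, $\zeta_i:=G_i-\nabla f(z_i)$, $\zeta_i':=G_i'-\nabla f(y_i)$, $h_i:=a_i\|G_i-G_i'\|$ and $d_i:=\|v_i-w_{i-1}\|$. Note that $A_i\ge i^3/3$. If the vectors $b_i$ are determined before $G_i$ is sampled and $\|b_i\|\le b$, orthogonality of martingale differences gives
\begin{equation}\label{mart}
\E\Big|\sum_{i\le t}a_i\langle\zeta_i,b_i\rangle\Big|\le b\,S(\rho)\,t^{5/2}/\sqrt N.
\end{equation}

Fix $x\in B_\rho$. Apply \eqref{three} to $w_i$ at the point $x$, and to $v_i$ at the point $w_i$. Adding the results gives
\begin{align*}
a_i\big[\langle G_i,v_i-x\rangle+\varphi(v_i)-\varphi(x)\big]\le{}&\tfrac{\beta_i}2\big(\|x-w_{i-1}\|^2-\|x-w_i\|^2\big)\\
&+h_i\|v_i-w_i\|-\tfrac{\beta_i}2\big(\|v_i-w_i\|^2+d_i^2\big).
\end{align*}
Replacing $\beta_i$ by $\beta_{i+1}$ in the second line costs at most $(\beta_{i+1}-\beta_i)\Delta^2$. Moreover,
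\[
h_i\|v_i-w_i\|-\tfrac{\beta_{i+1}}2\|v_i-w_i\|^2\le\frac{h_i^2}{2\beta_{i+1}}\le(\beta_{i+1}-\beta_i)\Delta^2,
\]
with $0/0:=0$. The terms in the first line sum to at most $\beta_{t+1}\Delta^2/2$. Therefore
\[
\mathcal R_t:=\sum_{i\le t}a_i\big[\langle G_i,v_i-x\rangle+\varphi(v_i)-\varphi(x)\big]\le\tfrac52\Delta^2\beta_{t+1}-\tfrac12\sum_{i\le t}\beta_{i+1}d_i^2.
\]

Put $\Gamma:=3Lt$. Since $\|z_i-y_i\|=a_id_i/A_i$, we have $h_i\le\Gamma d_i+a_i\|\zeta_i-\zeta_i'\|$ for $i\le t$. Let $j\in\{0,\dots,t\}$ be the last index with $\beta_{j+1}\le\Gamma$, and set
\[
P^2:=\sum_{j<i\le t}d_i^2,\qquad Z_t^2:=\sum_{i\le t}a_i^2\|\zeta_i-\zeta_i'\|^2.
\]
Then $\Delta\beta_{t+1}\le\Delta\Gamma+\Gamma P+Z_t$ and $\sum_{i\le t}\beta_{i+1}d_i^2\ge\Gamma P^2$. Maximizing over $P$ yields
\[
\mathcal R_t\le68Lt\rho^2+5\rho Z_t,\qquad\text{and}\qquad \E Z_t\le2S(\rho)t^{5/2}/\sqrt N.
\]

Let $\delta_i:=g(z_i)-V(\rho)\ge0$. By convexity and the identity $a_i(z_i-v_i)=A_{i-1}(z_{i-1}-z_i)$,
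\[
a_i\big[\langle\nabla f(z_i),z_i-v_i\rangle+\varphi(z_i)-\varphi(v_i)\big]\le A_{i-1}(\delta_{i-1}-\delta_i).
\]
The right-hand sides sum to $\sum_{i\le t}a_i\delta_i-A_t\delta_t$. Adding the bound on $\mathcal R_t$, we obtain for all $x\in B_\rho$
\begin{equation}\label{Hlow}
A_t\delta_t-A_tH_t(x)\le\sum_{i\le t}a_i\delta_i+68Lt\rho^2+5\rho Z_t+\sum_{i\le t}a_i\langle\zeta_i,z_i-v_i\rangle.
\end{equation}
On the other hand, convexity of $f$ gives for all $x\in X$
\begin{equation}\label{Hup}
A_tH_t(x)\le A_t\big(g(x)-V(\rho)\big)-\sum_{i\le t}a_i\delta_i+\sum_{i\le t}a_i\langle\zeta_i,x-z_i\rangle.
\end{equation}
Add these at $x=x_\rho$ and use \eqref{mart}. The result is $A_t\delta_t\le68Lt\rho^2+U_t$, where $U_t\ge0$ and $\E U_t\le12\rho S(\rho)t^{5/2}/\sqrt N$. This bounds $\delta_\tau$. It also gives
\[
\sum_{i\le\tau}a_i\delta_i\le CL\tau\rho^2+3\sum_{i\le\tau}U_i/i,
\]
and the last sum has mean at most $C\rho S(\rho)\tau^{5/2}/\sqrt N$. Insert this in \eqref{Hlow} with $t=\tau$, drop $A_\tau\delta_\tau$, apply \eqref{mart} and divide by $A_\tau$.
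\end{proof}

The next proposition is the key step. Its bounds involve only the noise on $B_R$, however large the ball on which the routine runs.

\begin{proposition}\label{Pslope}
Suppose $S(R)<\infty$. There is an absolute constant $C_0\ge2$ such that, for all $\rho$ and $\tau$, the errors
\[
\eta^-:=\big(D(\rho)-\hD-C_0LR/\tau^2\big)_+,\qquad\eta^+:=\big(\hD-D(\rho/4)\big)_+,\qquad\eta^*:=\hD\,\mathbf 1_{\{\rho\ge4R\}}
\]
of $\hD=\hD(\rho,\tau)$ satisfy $|\eta^\pm|_q\le CS(R)/\sqrt{N\tau}$ and $|\eta^*|_q\le C\sigma_*/\sqrt{N\tau}$.
\end{proposition}

\begin{proof}
The errors are monotone functions of $\hD$. By Lemma \ref{median}, it suffices to bound their means for a single run of $\textsf{Ball}(\rho/2,\tau)$. Let $m:=\min_{B_{\rho/4}}H$ for that run.

Put $w:=x_{\rho/4}$. Let $\zeta_i^w$ be the average of $\nabla F(w,\xi)-\nabla f(w)$ over the samples used for $G_i$. This vector serves only in the analysis. Monotonicity of $\nabla F(\cdot,\xi)$ gives
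\[
\langle G_i,w-z_i\rangle\le\langle\nabla f(w)+\zeta_i^w,\,w-z_i\rangle.
\]
As $z_i\in B_{\rho/2}$, Lemma \ref{slope}(c) implies
\[
m\le H(w)\le\frac\rho4D(\rho/4)+M,\qquad M:=\frac1{A_\tau}\sum_{i\le\tau}a_i\langle\zeta_i^w,w-z_i\rangle.
\]
As in \eqref{mart}, $\E|M|\le3\rho\,\sigma(w)/\sqrt{N\tau}$. We always have $w\in B_R$. If $\rho\ge4R$, then $w=x^*$ and $D(\rho/4)=0$. This proves the bounds on $\eta^+$ and $\eta^*$.

If $\rho\ge R$, then $\eta^-=0$. Let $\rho<R$, and let $w'$ minimize $H$ on $B_{\rho/4}$. The point $\frac23w'+\frac13x_\rho$ lies in $B_{\rho/2}$, so
\[
\min_{B_{\rho/2}}H\le\tfrac23m+\tfrac13H(x_\rho).
\]
By \eqref{Hup}, \eqref{mart} and Lemma \ref{slope}(a), we have $H(x_\rho)\le-\rho D(\rho)/2+M'$ with $\E|M'|\le C\rho S(R)/\sqrt{N\tau}$. Hence
\[
D(\rho)\le\frac{4m}\rho-\frac6\rho\min_{B_{\rho/2}}H+\frac{2M'}\rho.
\]
Proposition \ref{Pball} on $B_{\rho/2}\subset B_R$ completes the proof.
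\end{proof}

These bounds are uniform in $\rho$. By conditioning, they remain valid when $\rho$ depends on earlier samples. The errors of an estimate that is never computed are defined to be zero. Write $\bar L:=\lambda+L$. Since $D$ vanishes on $[R,\infty)$, every test $(\rho,\tau)$ satisfies
\begin{equation}\label{tests}
\text{flat}\ \Rightarrow\ D(\rho)\le C_0\bar LR/\tau^2+\eta^-,\qquad\quad
\text{steep}\ \Rightarrow\ \rho\le4R+\tau^2\eta^*/\lambda.
\end{equation}

\subsection{$\mathsf L^q$-boundedness of the radius}

Consider a stage with $N\ge N_0T^3$, and suppose $S(R)<\infty$. Let $\Theta$ be any number with
\[
\Theta\ge4+\frac L\lambda+\frac{S(R)}{\lambda R\sqrt{N_0}},\qquad\text{and put}\qquad \ell:=\log_2\log_2\Theta\ge1.
\]
We first show that the ball $B_u$ contains a nearly optimal point, and that $u$ overshoots $R$ by a factor independent of $T$.

\begin{proposition}\label{Pexpand}
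We have $|u|_q\le C\Theta R$ and
\[
\E V(u)-g^*\le\frac C{T^2}\Big(\bar LR^2+\frac{RS(R)}{\sqrt{N_0}}\Big).
\]
\end{proposition}

\begin{proof}
Consider one batch in Step 1. Put $\zeta:=G-\nabla f(x^0)$ and $\rho:=\max\{r,2\|x^+-x^0\|\}$. The vector $v:=\nabla f(x^+)-G-\lambda(x^+-x^0)$ is a subgradient of $g$ on $X$ at $x^+$, and $\|v\|\le\bar L\rho/2+\|\zeta\|$. By Lemma \ref{slope}(a),
\[
\rho D(\rho)/2\le g(x^+)-g(x_\rho)\le3\rho\|v\|/2.
\]
As $D$ vanishes on $[R,\infty)$, this gives $D(\rho)\le2\bar LR+3\|\zeta\|$. Nonexpansiveness of the proximal map gives $\|x^+-x^*\|\le R+(LR+\|\zeta\|)/\lambda$. Hence $\rho\le(4\bar LR+3\|\zeta\|)/\lambda$.

Let $\eta_1$ be the median of the $2q+1$ values of $3\|\zeta\|$. At least $q+1$ batches have $3\|\zeta\|\le\eta_1$. Among them, one has $\rho\le u_1$ and one has $\rho\ge u_1$. Thus
\[
D(u_1)\le2\bar LR+\eta_1,\qquad u_1\le(4\bar LR+\eta_1)/\lambda.
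\]
For $\tau\ge2$, let $\eta_\tau$ be the sum of the errors $\eta^-$ and $\eta^+$ of the two estimates that define $u_\tau$. Lemma \ref{median} and Proposition \ref{Pslope} give $|\eta_\tau|_q\le CS(R)/\sqrt{N\tau}$ for $\tau=1,2,4,\dots,T$. We claim that
\begin{equation}\label{inv}
D(u_\tau)\le C_0\bar LR/\tau^2+\eta_\tau.
\end{equation}
This is known for $\tau=1$ and trivial if $u_\tau\ge R$. Otherwise, the minimizing $\rho$ in Step 2 satisfies $\rho\le u_\tau$ and $\hD(\rho,\tau)\le\lambda R/\tau^2$. Then \eqref{inv} follows from $D(u_\tau)\le D(\rho)$ and the definition of $\eta^-$. Taking $\tau=T$ and using Lemma \ref{slope}(b) with $\rho'=R$ proves the second assertion.

For the first assertion, distinguish two cases. If $u_{\tau/2}\ge4R$, the choice $\rho=u_{\tau/2}$ gives
\[
u_\tau\le\max\{u_{\tau/2},\ \tau^2\eta_\tau/\lambda\}.
\]
If $u_{\tau/2}<4R$, the choice $\rho=4u_{\tau/2}$ gives
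\[
u_\tau\le\max\big\{16R,\ \tau^2\big(D(u_{\tau/2})+\eta_\tau\big)/\lambda\big\}.
\]
By \eqref{inv} and induction, every $u_\tau$ is at most $\big(16C_0\bar LR+4\sum_{\tau'}\tau'^2\eta_{\tau'}\big)/\lambda$, where $\tau'$ runs over $1,2,4,\dots,T$. This sum has $\mathsf L^q$-norm at most $CS(R)T^{3/2}/\sqrt N\le CS(R)/\sqrt{N_0}$.
\end{proof}

Steps 3 and 4 remove the factor $\Theta$ from the radius.

\begin{proposition}\label{Pradius}
If $T\ge\ell$, then
\[
|\hr|_q\le C\Big(R+\frac{\sigma_*}{\lambda\sqrt{N_0}}\Big),\qquad
\E V(\hr)-g^*\le\frac C{T^2}\Big(\ell^2\bar LR^2+\sqrt\ell\,\frac{RS(R)}{\sqrt{N_0}}\Big).
\]
\end{proposition}

\begin{proof}
For each $k=1,2,4,\dots,T$, let $Y_k$ be the error $\eta^-$ of the test at level $k$ in Step 3, plus $1/k$ times the sum of the errors $\eta^-$ of the $8k$ tests at level $k$ in Step 4. Define $Y_k^*$ in the same way from the errors $\eta^*$. By Proposition \ref{Pslope},
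\begin{equation}\label{Y}
|Y_k|_q\le\frac{C\sqrt k\,S(R)}{T^2\sqrt{N_0}},\qquad|Y_k^*|_q\le\frac{C\sqrt k\,\sigma_*}{T^2\sqrt{N_0}}.
\end{equation}

Suppose that Step 4 runs at level $k$. Each test multiplies the total weight by at most $3/4$. The final total is therefore at most $2^k(3/4)^{8k}\le2^{-2k}$. So \emph{every index receives at least $2k$ votes}, whatever the outcomes of the tests.

If $\hat\imath\ge1$, at least $k$ tests at radii $\le\hr$ were flat. Averaging \eqref{tests} over $k$ of them and using monotonicity of $D$ gives
\begin{equation}\label{flat}
D(\hr)\le C_0\bar LRk^2/T^2+Y_k.
\end{equation}
If $\hat\imath<2^k$, the index $\hat\imath+1$ has fewer than $k$ flat votes. So at least $k$ tests at radii $\ge\hr/2$ were steep. Averaging \eqref{tests} again gives
\begin{equation}\label{steep}
\hr\le8R+2(T/k)^2Y_k^*/\lambda.
\end{equation}
If $\hat\imath=2^k$, then $\hr=\rho_k$, and \eqref{steep} follows from the steep test in Step 3.

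If Step 4 does not run, then $\hr=u2^{-2^T}\le u/\Theta$, because $T\ge\ell$. In all cases,
\[
\hr\le\frac u\Theta+8R+\frac2\lambda\sum_k(T/k)^2Y_k^*.
\]
The first assertion follows from \eqref{Y} and Proposition \ref{Pexpand}.

Put $\rho_{1/2}:=u$. Each flat test in Step 3 gives \eqref{flat} with $\rho_k$ in place of $\hr$. If $\hr\ne u$, telescope $V$ along $u$, then the flat radii of Step 3, and finally $\hr$. Lemma \ref{slope}(b) yields
\[
V(\hr)-V(u)\le\sum_k\min\{R,\rho_{k/2}\}\big(C_0\bar LRk^2/T^2+Y_k\big).
\]
The inequality is trivial if $\hr=u$. By Cauchy--Schwarz and \eqref{Y}, the expectation of the right-hand side is at most
\[
\frac C{T^2}\sum_k\big|\min\{R,\rho_{k/2}\}\big|_2\Big(k^2\bar LR+\sqrt k\,\frac{S(R)}{\sqrt{N_0}}\Big).
\]
Recall that $k$ runs over powers of two. For $k\le4\ell$, bound the minimum by $R$ and sum the geometric series. This produces the asserted terms. For $k>4\ell$ we have $2^{k/2-1}\ge\log_2\Theta$, so $|\rho_{k/2}|_2\le CR\,2^{-2^{k/2-1}}$. These terms contribute at most $CT^{-2}(\bar LR^2+RS(R)/\sqrt{N_0})$. Adding the bound on $\E V(u)-g^*$ from Proposition \ref{Pexpand} finishes the proof.
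\end{proof}

\subsection{Convergence rate and oracle complexity}

\begin{theorem}\label{T1}
Run the online method with any $\lambda,N_0,r>0$, and let $R\ge\max\{r,\|x^0-x^*\|\}$.
\begin{enumerate}
\item[(a)] Under Assumption \ref{A2}, inequality \eqref{main} holds for all $t\ge4K\Lambda$. If $\lambda\ge L$, it holds without the term $\Lambda^2L$.
\item[(b)] If $S$ is finite and $S(\rho)=\mathcal O(\rho^{q-1})$ as $\rho\to\infty$, then $\E g(\hat x^t)-g^*=\mathcal O(t^{-2})$.
\item[(c)] If $S$ is finite, then for each $\delta\in(0,1)$ there is a constant $M_\delta$ such that
\[
\Prob\big\{g(\hat x^t)-g^*>M_\delta/t^2\big\}\le\delta\qquad\text{for all large }t.
\]
The constant $M_\delta$ depends on the noise only through $\sigma_*$ and $S(\rho_\delta)$, where $\rho_\delta:=C\delta^{-1/q}\big(R+\sigma_*/(\lambda\sqrt{N_0})\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
As the last completed stage has $T\ge t/(4K)$, it suffices to analyze one stage with $N\ge N_0T^3$. Step 5 uses new samples, so Proposition \ref{Pball} gives
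\begin{equation}\label{final}
\E\big[g(\hat z)-V(\hr)\,\big|\,\hr\big]\le\frac C{T^2}\Big(L\hr^2+\frac{\hr\,S(\hr)}{\sqrt{N_0}}\Big).
\end{equation}
Under (b), the mean of the right-hand side is $\mathcal O(T^{-2})$, because $|\hr|_q$ is bounded. Together with Proposition \ref{Pradius}, this proves (b).

For (c), choose the constant in $\rho_\delta$ so that $\rho_\delta\ge R$ and $\Prob\{\hr>\rho_\delta\}\le\delta/2$. By \eqref{final} and Proposition \ref{Pradius}, the variable $(g(\hat z)-g^*)\mathbf 1_{\{\hr\le\rho_\delta\}}$ has mean $\mathcal O(T^{-2})$. Markov's inequality gives the claim.

For (a), let $T\ge\Lambda$ and put
\[
s:=\frac{\sigma_*}{\lambda\sqrt{N_0}},\qquad R':=R+\frac s{1+\theta},\qquad Q:=\lambda+\Lambda^2L+\sqrt\Lambda\,\frac{\sigma_L}{\sqrt{N_0}}.
\]
Since $1\le\Lambda^2\le C(1+\theta)$, we have
\[
\lambda(1+\theta)\le Q\le C\lambda(1+\theta)^2,\qquad\lambda\Lambda^2\le CQ.
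\]
Assumption \ref{A2} gives $S(\rho)\le\sigma_*+\sigma_L(R+\rho)$. In particular, $S(R')/\sqrt{N_0}\le\lambda s+2\sigma_LR'/\sqrt{N_0}$. So Proposition \ref{Pradius} applies with $R'$ in place of $R$, $\Theta=5+3\theta$ and $\ell=\Lambda$. Using $\sqrt\Lambda R's\le\Lambda R'^2+s^2$, we obtain $|\hr|_2\le C(R+s)$ and
\[
T^2\big(\E V(\hr)-g^*\big)\le C(QR'^2+\lambda s^2)\le C(QR^2+\lambda s^2).
\]
By \eqref{final},
\[
T^2\,\E[g(\hat z)-V(\hr)]\le C\big(\lambda\theta(R+s)^2+\lambda s(R+s)\big)\le C\lambda(1+\theta)(R^2+s^2).
\]
Adding the last two bounds gives
\begin{equation}\label{onestage}
\E g(\hat z)-g^*\le\frac C{T^2}\big(QR^2+(1+\theta)\lambda s^2\big)\qquad(T\ge\Lambda),
\end{equation}
which proves \eqref{main}. Finally, if $\lambda\ge L$, then $\Lambda^2L\le C\lambda(1+\theta)\le C(2\lambda+\sigma_L/\sqrt{N_0})$.
\end{proof}

\begin{corollary}\label{C1}
In cases (a) and (b), the iteration complexity is $\mathcal O(\epsilon^{-1/2})$ and the oracle complexity is $\mathcal O(\epsilon^{-2})$, for every choice of $\lambda,N_0,r$. In case (a), let $\lambda=L$, $N_0=(\sigma_*^2/R^2+\sigma_L^2)/L^2>0$ and $\epsilon\le LR^2$. Then the two complexities are at most
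\[
C\sqrt{\frac{LR^2}\epsilon}\qquad\text{and}\qquad C\left(\sqrt{\frac{LR^2}\epsilon}+\frac{\sigma_*^2R^2+\sigma_L^2R^4}{\epsilon^2}\right).
\]
\end{corollary}

\begin{proof}
The first $t$ iterations use at most $t+N_0t^4$ calls. For the tuned parameters, $\theta\le2$ and the right-hand side of \eqref{main} is at most $CLR^2/t^2$.
\end{proof}

\begin{remark}[What the method uses]
Our subproblems are restricted to a ball, unlike those of \cite{JT}. They are explicit when $X=\re^d$ and $\varphi=0$. In general they require ordinary proximal steps together with a search for one Lagrange multiplier. Convexity of the sampled functions, which \cite{JT} assumes but does not need in its proofs, is used here in Proposition \ref{Pslope}. We have not tried to make the numerical constants small.
\end{remark}

\section{Smooth strongly convex optimization with multiplicative noise}\label{strong}

Suppose now that $f$ is $c$-strongly convex and that Assumption \ref{A2} holds. Take $q=2$ and $\lambda=L$. Let $T$ be the least power of two with $T\ge C_1\sqrt\kappa$, for a sufficiently large absolute constant $C_1\ge2$. For $j\ge1$, let $x^j$ be the output of Algorithm \ref{stage} started from $x^{j-1}$, with floor $r_j$ and batch size $N_j$.

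\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] With $N_j=2^j$ and $r_j=2^{-j/2}$, the iteration complexity is $\mathcal O(\sqrt\kappa\ln(1/\epsilon))$ and the oracle complexity is $\mathcal O(1/\epsilon)$.
\item[(b)] Let $R\ge\|x^0-x^*\|$ and $\epsilon\le cR^2/2$. Take $r_j=2^{-j/2}R$ and $N_j=1+\lfloor T^3(\sigma_L^2+2^j\sigma_*^2/R^2)/L^2\rfloor$. Then the two complexities are at most
\[
C\sqrt\kappa\,\ln\frac{cR^2}\epsilon\qquad\text{and}\qquad C\left[\Big(\sqrt\kappa+\frac{\sigma_L^2}{c^2}\Big)\ln\frac{cR^2}\epsilon+\frac{\sigma_*^2}{c\epsilon}\right].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d_j:=\E\|x^j-x^*\|^2$. If $N_j\ge\sigma_L^2T^3/L^2$, apply \eqref{onestage} conditionally on $x^{j-1}$ with $N_0=N_j/T^3$. Here $\theta\le2$ and $\Lambda\le2\le T$. Strong convexity and the choice of $C_1$ give
\[
\frac c2d_j\le\E g(x^j)-g^*\le\frac c8\Big(d_{j-1}+r_j^2+\frac{\sigma_*^2T^3}{L^2N_j}\Big).
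\]
In (b), induction yields $d_j\le2^{-j}R^2$ and $\E g(x^j)-g^*\le2^{-j-1}cR^2$. Stage $j$ takes at most $KT$ iterations and $KTN_j$ calls. Summing over $j\le\log_2(cR^2/\epsilon)$ proves the claim.

In (a), every $d_j$ is finite by Proposition \ref{Pexpand}, since $\|x^j-x^{j-1}\|\le\hr\le u$. The recursion holds for all large $j$. Hence the expected gap is $\mathcal O(2^{-j})$, and the claim follows in the same way.
\end{proof}

\section{Lower bounds}\label{lower}

For noiseless problems in high dimension, the iteration bounds in Corollary \ref{C1} and Theorem \ref{T2}(b) have the classical optimal orders \cite{NY}. The strongly convex term $\sigma_*^2/(c\epsilon)$ is also classical \cite{NY,ABRW}. We now treat the remaining terms.

Take $X=\re$, $\varphi=0$ and $x^0=0$. Let $\mathcal P(L,R,\sigma_*,\sigma_L)$ be the class of problems satisfying Assumption \ref{A1} in which $f'$ is $L$-Lipschitz, $\sigma(\cdot)$ is $\sigma_L$-Lipschitz, and some solution has $|x^*|\le R$ and $\sigma(x^*)\le\sigma_*$. Fix an arbitrary randomized method. We write $\mathcal E_n(\mathcal P)$ for its worst expected gap over a class $\mathcal P$ when it is allowed $n$ oracle calls.

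\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] \emph{Known parameters.} We have
\[
\mathcal E_n\big(\mathcal P(L,R,\sigma_*,\sigma_L)\big)\ge\frac14\min\Big\{LR^2,\ \frac{\max\{\sigma_*R,\sigma_LR^2\}}{\sqrt{2n}}\Big\}.
\]
\item[(b)] \emph{Unknown $\sigma_*$.} Let $\mu,\sigma_*>0$ with $8\mu+\sigma_L/\sqrt{2n}\le L$, and put $\rho:=\sigma_*/(8\mu\sqrt{2n})$. If $\mathcal E_n(\mathcal P(L,\rho,0,0))\le\mu\rho^2$, then for every $R\ge0$,
\[
\mathcal E_n\big(\mathcal P(L,R,\sigma_*,\sigma_L)\big)\ge2^{-11}\Big(8\mu+\frac{\sigma_L}{\sqrt{2n}}\Big)\frac{\sigma_*^2}{\mu^2n}.
\]
\item[(c)] \emph{Unknown $\sigma_L$.} Let $k\in\mathbb N$, $J:=2\cdot9^k$, $\underline\sigma,R_0>0$ and $n\ge k\max\{1,(3^J\underline\sigma/L)^2\}$. There are $R\ge R_0$ and $\sigma_L\in[\underline\sigma,3^J\underline\sigma]$ such that
\[
\mathcal E_n\big(\mathcal P(L,R,0,\sigma_L)\big)\ge\frac{\sqrt k}{32}\cdot\frac{\sigma_LR^2}{\sqrt n}.
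\]
\item[(d)] \emph{No growth condition.} Suppose that $\mathcal E_n(\mathcal P(1,\rho,0,0))=\mathcal O(n^{-1/2})$ for every $\rho\in\mathbb N$. There is a finite function $\bar S$ such that the class $\mathcal Q$ of problems with $L=1$, $x^*=0$ and $S\le\bar S$ has $\mathcal E_n(\mathcal Q)\ge1/\ln n$ for infinitely many $n$.
\item[(e)] \emph{Strong convexity.} Let $\min\{L,\sigma_L\}\ge3c$, and let $\mathcal P_c$ consist of the $c$-strongly convex members of $\mathcal P(L,R,0,\sigma_L)$. Then
\[
\mathcal E_n(\mathcal P_c)\ge2^{-8}cR^2\,64^{-18c^2n/\sigma_L^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
All instances have the form $F(x,\xi)=f_0(x)+\xi h(x)/p$, with $f_0,h$ convex and $\xi$ Bernoulli with mean $p$. Thus
\[
f=f_0+h,\qquad\sigma(x)=|h'(x)|\sqrt{(1-p)/p}.
\]
With probability $(1-p)^n$ all samples vanish, and the method behaves as on the noiseless problem $f_0$. Let $\hat x$ denote its output on that problem. In (a) and (b) we take $p=1/(2n)$, so that $(1-p)^n\ge1/2$.

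(a) Consider two pairs of instances. The first has $f_0=0$ and $h=\frac b2(x\mp R)^2$, with $b:=\min\{L,\sigma_L/\sqrt{2n}\}$. The second has $f_0=\frac b2x^2$ and $h=\mp bRx$, with $b:=\min\{L,\sigma_*/(R\sqrt{2n})\}$. All four belong to the class, and the gap at $x$ is $\frac b2(x\mp R)^2$. Its average over the two signs is at least $bR^2/2$. So one instance of each pair has expected gap at least $bR^2/4$.

(b) Take $f_0=4\mu(x-\rho)^2$. The hypothesis gives $\E(\hat x-\rho)^2\le\rho^2/4$, hence $\E\hat x\ge\rho/2$. Let $h=8\mu\rho x+\frac b2x^2$ with $b:=\sigma_L/\sqrt{2n}$. This instance belongs to the class, with $x^*=0$ and gap $\frac12(8\mu+b)x^2$. Its expected gap is at least $(8\mu+b)\rho^2/16$, as claimed.

(c) Take $p=k/n$ and $f_0=0$. For $1\le i\le J$, let $R_i:=3^iR_0$ and $\sigma_i:=3^{J-i}\underline\sigma$. The number $b:=\sigma_iR_i\sqrt p/2$ does not depend on $i$. Let $h_i'(x)$ be the projection of $2b(x-R_i)/R_i$ onto $[-b,b]$. Instance $i$ belongs to $\mathcal P(L,R_i,0,\sigma_i)$. Its gap is at least $bR_i/4$ outside $I_i:=(R_i/2,3R_i/2)$.

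The intervals $I_i$ are disjoint. So, for fixed $x$, the derivative $h_i'(x)$ takes at most three values as $i$ varies. Fix the internal randomness of the method and the samples. If $m$ samples equal one, the output takes at most $3^m$ values as $i$ varies. With probability at least $1/2$ we have $m\le2k$, and then the output lies in $I_i$ for at most $9^k=J/2$ indices $i$. Hence, for some $i$, it misses $I_i$ with probability at least $1/4$. The expected gap on that instance is at least $bR_i/16=\sigma_iR_i^2\sqrt p/32$.

(d) Fix $\rho\in\mathbb N$ and $M>0$ such that $\mathcal E_n(\mathcal P(1,\rho,0,0))\le M/\sqrt n$ for large $n$. Put
\[
b:=\frac{8M}{\rho^2\sqrt n},\qquad p:=b^2\rho^2,\qquad f_0:=\frac b2(x-\rho)^2,\qquad h:=b\rho x+\frac14(x-\rho/4)_+^2.
\]
Take $n$ so large that $b,p\le1/2$. As in (b), $\E\hat x\ge\rho/2$. The function $f$ is $1$-smooth, is minimized at $0$, and has gap at least $\frac14(x-\rho/4)_+^2$. So the expected gap is at least
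\[
(1-p)^n\rho^2/64\ge e^{-128M^2/\rho^2}\rho^2/64.
\]
This bound does not depend on $n$. Choose $n=n_\rho\ge\rho$ so large that it exceeds $1/\ln n$, and let $p_\rho$ be the corresponding $p$. All the instances so obtained satisfy $S\le\bar S$, where
\[
\bar S(x):=1+\sum_{\rho\in\mathbb N}\frac{(x-\rho/4)_+}{2\sqrt{p_\rho}}.
\]
For each $x$, only finitely many terms of this sum are nonzero.

(e) Take $p=9c^2/\sigma_L^2$ and $f_0=0$. Given independent uniform signs $\omega_j$, put
\[
w_j:=8^{-j}R,\qquad m_0:=0,\qquad m_j:=m_{j-1}+\omega_jw_{j-1}/4,\qquad I_j:=[m_j-w_j,m_j+w_j].
\]
These intervals shrink to a point $x^*$. Set $h'(x):=2cx$ outside $I_0$, $h'(m_j\pm w_j):=\pm2cw_j$ and $h'(x^*):=0$, and interpolate linearly. The slopes of $h'$ are $2c$, $14c/9$ and $14c/5$. Hence the instance belongs to $\mathcal P_c$.

When a call at $x$ has $\xi=1$, reveal to the method all signs up to the first $j$ with $x\notin I_j$. They determine $h'(x)$. The two possible successors of each interval are disjoint, so such a call reveals at most two new signs on average. The final number $\nu$ of revealed signs therefore has $\E\nu\le2pn$. Given everything revealed, $x^*$ is equally likely to lie in either of two intervals at distance $w_\nu/4$. The expected gap is thus at least $\frac12\cdot\frac c2\,\E(w_\nu/8)^2$. By Jensen's inequality, this is at least $2^{-8}cR^2\,64^{-2pn}$.
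\end{proof}

\begin{remark}[Sharpness of the constants]\label{sharp}
Parts (a) and (e), together with the classical bounds, show that Corollary \ref{C1} and Theorem \ref{T2}(b) are minimax optimal when $\epsilon$ is below a small constant multiple of $LR^2$ and $cR^2$, respectively.

Now let $\lambda=L$, and let $N_0$ be chosen without knowledge of the noise, as in \cite{JT}. For large $t$, the budget $n=\lceil t+N_0t^4\rceil$ is of order $N_0t^4$. Up to constants, \eqref{main} then reads
\[
\frac{LR^2}{t^2}+\sqrt\Lambda\,\frac{\sigma_LR^2}{\sqrt n}+\Big(\frac L{t^2}+\frac{\sigma_L}{\sqrt n}\Big)\frac{\sigma_*^2t^4}{L^2n}.
\]
The first term is the optimal noiseless error. By part (b) with $\mu$ of order $L/t^2$, every method that achieves it at all distances must pay the third term. For the second term, apply part (c) with $\underline\sigma=L\sqrt{N_0}$. On those instances $\Lambda\le Ck$, the third term vanishes, and the first is at most $C\sigma_LR^2/\sqrt n$. Hence $\sqrt\Lambda$ cannot be replaced by any function of $\theta$ that is $o(\sqrt{\ln\ln\theta})$. Finally, part (d) shows that Theorem \ref{T1}(c) has no analogue in expectation, for any method. This answers (\textsf Q).
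\end{remark}

\section*{Appendix: proofs of Lemmas \ref{slope} and \ref{median}}

\begin{proof}[Proof of Lemma \ref{slope}]
For $s\in[0,1]$, the point $sx_\rho+(1-s)x_{\rho'}$ lies in $B_{s\rho+(1-s)\rho'}$. So $V$ is convex. It is nonincreasing and equals $g^*$ on $[R,\infty)$. This gives the stated properties of $D$ and the inequality
\[
V(\rho')\ge V(\rho)-D(\rho)(\rho'-\rho).
\]
Part (a) is the case $\rho'=\rho/2$. Part (b) follows on replacing $\rho'$ by $\min\{\rho',R\}$, which does not change $V(\rho')$.

For (c), the point $x_\rho+s(z-x_\rho)$ lies in $B_{(1+s)\rho}$. Hence
\[
g\big(x_\rho+s(z-x_\rho)\big)\ge g(x_\rho)-s\rho D(\rho).
\]
Use convexity of $\varphi$ on the left, divide by $s$, and let $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{median}]
Put $m:=4\,\E Z_1$. If $Z>s$, then at least $q+1$ of the variables exceed $s$. Markov's inequality and $\binom{2q+1}{q+1}\le4^q$ give $\Prob\{Z>s\}\le(m/s)^{q+1}$. Integrating, $\E Z^q\le(1+q)m^q\le(2m)^q$.
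\end{proof}

\end{document}
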